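# Finite normal subgroups are the only obstruction to the converse of the density theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be a projective discrete series representation of a second countable locally compact group $G$, and let $\Gamma$ be any lattice in $G$. We prove that the center-valued von Neumann dimension of $\pi|_\Gamma$ is supported on the finite normal subgroups of $\Gamma$. If $\Gamma$ has no nontrivial finite normal subgroup, the necessary density conditions for frames and Riesz sequences are therefore sufficient, for every $G$ and every cocycle. As a condition on $\Gamma$, this is optimal. For the remaining lattices we give an exact criterion, which is a finite multiplicity formula when $G$ is almost connected.

## 1. Introduction

### Setting

All locally compact groups are second countable. Let $G$ be unimodular, let $\sigma$ be a Borel 2-cocycle on $G$, and let $(\pi,\mathcal H)$ be an irreducible square-integrable $\sigma$-representation of formal dimension $d_\pi$. Let $\Gamma\le G$ be a lattice, and put
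$$t=d_\pi\operatorname{vol}(G/\Gamma).$$
An *$(n,d)$-system* (an $n$-multiwindow $d$-super system) is a family
$$\big((\pi(\gamma)\eta_{i1},\dots,\pi(\gamma)\eta_{id})\big)_{\gamma\in\Gamma,\ 1\le i\le n}$$
in $\mathcal H^d$. For $n=d=1$ this is an orbit $\pi(\Gamma)\eta$. The density theorem says that $t\le n/d$ if such a system is a frame, and $t\ge n/d$ if it is a Riesz sequence. Enstad [E, Problem 1.2] asks whether the converse holds for orbits.

Let $M=L(\Gamma,\sigma)$ be the twisted group von Neumann algebra, with canonical unitaries $\lambda_\sigma(\gamma)$ and trace $\tau$. Then $\pi|_\Gamma$ extends to a normal representation of $M$. Its center-valued dimension is the positive element $D\in L^1(\mathcal Z(M),\tau)$ such that
$$\tau(Dz)=\dim_M\pi(z)\mathcal H$$
for all central projections $z$. One has $\tau(D)=t$.

Enstad [E, Theorems 1.3 and 5.3], extending Bekka [B], gives an integral formula for the Fourier coefficients
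$$\phi(\gamma)=\tau(D\lambda_\sigma(\gamma)^*)$$
and proves the following criterion.

> **(∗)** There is an $(n,d)$-system that is a frame, a Riesz sequence, or a Riesz basis if and only if $D\le n/d$, $D\ge n/d$, or $D=n/d$, respectively.

Thus the full converse to the density theorem holds whenever $D=t1$.

### Previous results

The identity $D=t1$ was known in these cases.

* $(\Gamma,\sigma)$ satisfies Kleppner's condition, so that $M$ is a factor. See Romero–van Velthoven [RV] and [E].
* Certain semisimple algebraic groups, and nilpotent Lie groups, by Bekka [B].
* $G$ is abelian and $(G,\sigma)$ satisfies Kleppner's condition [E, Theorem 1.4].
* $B(G)=Z(G)$, $\pi$ is projectively faithful, and either $G$ is locally connected or $\Gamma$ is cocompact. This is due to Enstad–van Velthoven [EV, Theorem 1.3]. Here $B(G)$ is the normal subgroup of elements with relatively compact conjugacy class.

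To my knowledge, the last result is the most general one beyond the factor case. It covers, for example, exponential Lie groups.

### New results

Let $\Delta$ be the union of the finite normal subgroups of $\Gamma$. Call $\gamma$ *$\sigma$-regular in* a subgroup $H\le G$ if $\sigma(\gamma,y)=\sigma(y,\gamma)$ for all $y\in H$ commuting with $\gamma$.

**Theorem A.** *For all $G,\sigma,\pi,\Gamma$ as above, $\phi(\gamma)=0$ unless $\gamma\in\Delta$ and $\gamma$ is $\sigma$-regular in $G$.*

The formula in [E] gives vanishing on conjugacy classes of $\Gamma$ that are infinite or not $\sigma$-regular. The main new assertion is that $\phi$ vanishes at every element of infinite order.

**Corollary B.** *We have $D=t1$ in each of the following cases.*

1. *$\Gamma$ has no nontrivial finite normal subgroup; for instance, $\Gamma$ is torsion-free.*
2. *More generally, no nontrivial element of $\Delta$ is $\sigma$-regular in $G$.*
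3. *$G$ has no nontrivial compact normal subgroup, and either $G$ is compactly generated, $G$ is a Lie group, or $\Gamma$ is cocompact.*

*In these cases $(n,d)$-frames, Riesz sequences and Riesz bases exist exactly when $t\le n/d$, $t\ge n/d$ and $t=n/d$, respectively.*

*Conversely, every countable group with a nontrivial finite normal subgroup occurs as $\Gamma$ in an example with $t=1$ where no orbit is a frame or a Riesz sequence.*

Case 2 contains the factor case and [E, Theorem 1.4]. It also contains [EV, Theorem 1.3]: under those hypotheses $\Delta\subseteq Z(G)$ by [EV, Lemma 2.2], and a central element that is $\sigma$-regular in $G$ acts as a scalar.

We next treat arbitrary lattices. For a finite-index subgroup $\Lambda\le\Gamma$, let $m_\Lambda$ be the invariant probability measure on $\Lambda\backslash G$. Let $F\trianglelefteq\Gamma$ be finite and let $\alpha$ be an irreducible $\sigma$-representation of $F$. Write $z_\alpha$ for the corresponding minimal central projection of $M_F=\operatorname{span}\lambda_\sigma(F)$. Then $\pi(z_\alpha)$ is the $\alpha$-isotypic projection of $\pi|_F$. The stabilizer $\Lambda$ of $z_\alpha$ under conjugation by $\Gamma$ has finite index. For a unit vector $\eta$, set
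$$D(F,\alpha)=\frac{t\,|F|}{(\dim\alpha)^2}\int_{\Lambda\backslash G}\|\pi(z_\alpha)\pi(y)\eta\|^2\,dm_\Lambda(y).$$

**Theorem C.** *The numbers $D(F,\alpha)$ do not depend on $\eta$. If finite normal subgroups $F_k$ increase to $\Delta$, then*
$$D=\lim_k\sum_\alpha D(F_k,\alpha)z_\alpha\quad\text{in }L^1(M,\tau).$$
*An $(n,d)$-frame, Riesz sequence, or Riesz basis exists if and only if all $D(F,\alpha)$ are $\le n/d$, $\ge n/d$, or $=n/d$, respectively. If $\Delta$ is finite, it suffices to test $F=\Delta$.*

**Theorem D.** *Let $G$ be almost connected, with largest compact normal subgroup $K$. Then $\Delta=\Gamma\cap K$ is finite, and only finitely many irreducible $\sigma$-representations of $K$ occur in $\pi|_K$ (only one if $G$ is connected). Let $\rho$ be their direct sum, each taken once. Then*
$$D(\Delta,\alpha)=t\,\frac{|\Delta|\,\operatorname{mult}(\alpha,\rho|_\Delta)}{\dim\alpha\,\dim\rho}.$$

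As in [EV], an element with finite conjugacy class in $\Gamma$ gives a conjugation-invariant probability measure on $G$. Section 3 describes the subgroup generated by the support of any such measure. Section 4 uses this to show that the measure acts as zero in $\pi$ when the element has infinite order.

Two group-theoretic questions about nonuniform lattices are settled along the way.

* If $B(G)=Z(G)$, are the elements with finite conjugacy class in $\Gamma$ central in $G$? This is left open in [EV, after Lemma 2.2].
* Does a finite normal subgroup of $\Gamma$ lie in a compact normal subgroup of $G$? This is left open in [CGGL, §1].

Both answers are yes for compactly generated $G$ (Corollary 3.5) and no in general (Section 6).

## 2. Quoted results

Besides (∗) and textbook facts, we use the following.

**(Q1)** [BDL, Corollary 1.5] Suppose a conjugation-invariant probability measure on the Chabauty space of closed subgroups of $G$ is concentrated on amenable subgroups. Then it is concentrated on subgroups of the amenable radical of $G$.

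**(Q2)** (Gleason–Yamabe, Iwasawa) An almost connected locally compact group has a largest compact normal subgroup, and the quotient is a Lie group.

**(Q3)** [GM] If $O$ is compactly generated and $O=B(O)$, then $\overline{[O,O]}$ is compact.

**(Q4)** (Dietzmann's lemma) An element of finite order with finite conjugacy class lies in a finite normal subgroup.

**(Q5)** [M] The group $\widetilde G=\mathbb T\times G$, with product
$$(\zeta,x)(\zeta',y)=(\zeta\zeta'\sigma(x,y),xy),$$
has a locally compact second countable topology making it a central extension of $G$ by $\mathbb T$. Its Haar measure is the product measure, and $\widetilde\pi(\zeta,x)=\zeta\pi(x)$ is a continuous unitary representation.

Since $\widetilde\pi$ is irreducible and square-integrable, it is contained in the regular representation of $\widetilde G$.

## 3. Central measures

In this section and the next, $G$ is any second countable locally compact group. A *central measure* is a finite positive Borel measure invariant under conjugation. An element is *elliptic* if it generates a relatively compact subgroup.

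For a locally compact group $N$, we write $\lambda$ for its left regular representation and $\mathrm{VN}(N)=\lambda(N)''$. Every topological automorphism of $N$ induces a normal automorphism of $\mathrm{VN}(N)$.

**Theorem 3.1.** *Let $\mu\neq0$ be a central measure on $G$, and let $N$ be the closed normal subgroup generated by its support.*

*(a) If $G$ is compactly generated or a Lie group, then $N\subseteq B(G)$.*

*(b) In general, the elliptic elements of $N$ form a closed normal subgroup $E$ of $G$. Every compact subset of $E$ lies in a compact subgroup.*

*(c) In general, $N$ is an increasing union of relatively open subgroups $N_k\trianglelefteq G$ with the following property. There are a Euclidean space $V_k$, a homomorphism $R_k:G\to O(V_k)$, and a continuous homomorphism $\theta_k:N_k\to V_k$ with kernel $E$, such that*
$$\theta_k(gxg^{-1})=R_k(g)\theta_k(x).$$

For connected groups, (a) is due to Greenleaf, Moskowitz and Rothschild [GMR]. The first two lemmas below are classical and are included for completeness. The third is the new step.

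**Lemma 3.2.** *Let $V$ be a finite-dimensional real vector space. If $H\le GL(V)$ preserves a finite measure $\nu$ whose support spans $V$, then $H$ is relatively compact. In particular, it preserves an inner product.*

*Proof.* We use Furstenberg's argument. If $H$ is unbounded, choose $h_j\in H$ with $\|h_j\|\to\infty$ and $h_j/\|h_j\|\to h\ne0$. Then $\|h_jv\|\to\infty$ for $v\notin\ker h$. For every $r$, invariance and Fatou's lemma give
$$\nu\{\|v\|\le r\}=\limsup_j\nu\{\|h_jv\|\le r\}\le\nu(\ker h)<\nu(V).$$
Letting $r\to\infty$ gives a contradiction. A bounded subgroup of $GL(V)$ is relatively compact. ∎

**Lemma 3.3.** *Let $P$ be a connected Lie group with no nontrivial compact normal subgroup. If $P$ has a central measure of full support, then $P\cong\mathbb R^a$ for some $a\geq 0$.*

*Proof.* Let $\mathfrak p$ be the Lie algebra and $\mathfrak z$ its center. Push the measure forward by $\operatorname{Ad}$. By Lemma 3.2, conjugation by $P$ preserves an inner product on the linear span of $\operatorname{Ad}(P)$. This span contains $\operatorname{ad}\mathfrak p\cong\mathfrak p/\mathfrak z$. Hence $\mathfrak p/\mathfrak z$ is the direct sum of its center and a compact semisimple algebra.

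Let $\mathfrak r$ be the preimage of that center, so that $[\mathfrak p,\mathfrak r]\subseteq\mathfrak z$. The Levi decomposition is $\mathfrak p=\mathfrak s+\mathfrak r$, with $\mathfrak s$ compact semisimple. Since $[\mathfrak s,[\mathfrak s,\mathfrak r]]=0$ and $\mathfrak s=[\mathfrak s,\mathfrak s]$, we have $[\mathfrak s,\mathfrak r]=0$. Thus $\mathfrak s$ is an ideal. Its analytic subgroup is compact by Weyl's theorem, so $\mathfrak s=0$.

Therefore $P$ is nilpotent. It has no nontrivial central torus, so it is simply connected and $\exp$ is a diffeomorphism. Pull the measure back to $\mathfrak p$. By Lemma 3.2 the unipotent group $\operatorname{Ad}(P)$ is relatively compact, hence trivial. So $P$ is abelian and simply connected. ∎

**Lemma 3.4.** *Let a compactly generated group $G$ act continuously by automorphisms on an amenable, totally disconnected, locally compact group $Q$. Suppose $Q$ has a symmetric, central, $G$-invariant probability measure $\nu$ of full support. Then $Q$ has a $G$-invariant compact open subgroup.*

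The proof is a dual form of the classical argument that compactly generated maximally almost periodic groups have small invariant neighborhoods.

*Proof.* Let $\kappa$ be the induced action of $G$ on $\mathrm{VN}(Q)$. The self-adjoint contraction $T=\lambda(\nu)$ is central and $\kappa$-invariant. So are its spectral projections
$$z_\varepsilon=1_{[1-\varepsilon,1]}(T),\qquad\varepsilon>0.$$
For a compact open subgroup $U$, let $p_U=\int_U\lambda(u)\,du$, with normalized Haar measure. This is the projection onto the $U$-fixed vectors, and $\kappa_g(p_U)=p_{g\cdot U}$.

*Step 1: $z_\varepsilon p_U\ne0$ for every $\varepsilon>0$.* By amenability there are unit vectors $\xi_j\in L^2(Q)$ with $\|\lambda(x)\xi_j-\xi_j\|\to0$ uniformly on compact sets. Then $\|p_U\xi_j-\xi_j\|\to0$ and $\|T\xi_j-\xi_j\|\to0$. By the spectral theorem, $\|z_\varepsilon p_U\xi_j-\xi_j\|\to0$.

*Step 2: for compact open subgroups $U,U'$, we have $z_\varepsilon p_U=z_\varepsilon p_{U'}$ for all small $\varepsilon$.* By comparing both with $U\cap U'$, we may assume $U'\subseteq U$. The index is finite and $\nu$ has full support, so
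$$c=\min_{u\in U}\nu(uU')>0.$$
Suppose $\xi$ is a unit vector in the range of the projection $z_\varepsilon(p_{U'}-p_U)$. It is $U'$-fixed, so for each $u\in U$,
$$c\,\|\lambda(u)\xi-\xi\|^2\le\int_Q\|\lambda(x)\xi-\xi\|^2\,d\nu(x)=2-2\langle T\xi,\xi\rangle\le2\varepsilon.$$
Averaging over $U$ gives $1=\|p_U\xi-\xi\|^2\le2\varepsilon/c$. Hence the projection is zero when $\varepsilon<c/2$.

*Step 3.* Fix a compact open subgroup $U$. Its stabilizer $G_U$ is open by continuity of the action. So $G$ is generated by $G_U$ and finitely many elements $g_1,\dots,g_s$. By Step 2, there is $\varepsilon>0$ with $z_\varepsilon p_{g_i\cdot U}=z_\varepsilon p_U$ for all $i$. The projection $q=z_\varepsilon p_U$ is then $\kappa$-invariant, and it is nonzero by Step 1.

The subgroup $\{x\in Q:\lambda(x)q=q\}$ is $G$-invariant and contains $U$, so it is open. It fixes a nonzero vector of $L^2(Q)$. Since matrix coefficients of $\lambda$ vanish at infinity, it is compact. ∎

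*Proof of Theorem 3.1.* Let $\mu_0$ be the normalized symmetrization of $\mu$, and put
$$\nu=\sum_{j\ge1}2^{-j}\mu_0^{*j}.$$
This is a symmetric central probability measure on $G$ with support $N$.

(a) The map $x\mapsto\overline{\langle x\rangle}$ into the Chabauty space is equivariant. It is Borel, because the set of $x$ for which $\overline{\langle x\rangle}$ meets a given open set is open. By (Q1), $\nu$-almost every $x$ lies in the amenable radical, which is closed. Hence $N$ is amenable.

The group $Q=N/N^\circ$ has a $G$-invariant compact open subgroup. This follows from Lemma 3.4 if $G$ is compactly generated. If $G$ is a Lie group, $Q$ is discrete and we take the trivial subgroup.

Let $L\le N$ be the preimage of this subgroup. It is almost connected. Let $K$ be its largest compact normal subgroup, given by (Q2); it is normal in $G$. Then $P=(L/K)^\circ$ is a $G$-invariant connected Lie group, open in $N/K$. The largest compact normal subgroup of $P$ is normal in $L/K$, hence trivial.

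The image of $\nu$ in $N/K$ restricts to a central, $G$-invariant measure of full support on $P$. By Lemmas 3.3 and 3.2, $P$ is a vector group containing a $G$-invariant closed ball. The preimage $C$ of this ball is a compact $G$-invariant identity neighborhood in $N$.

Let $x\in N$. Since $\nu(xC)>0$, there is a compact set $S\subseteq N$ with $\nu(N\setminus S)<\nu(xC)$. For each $g\in G$, the set $gxg^{-1}C=g(xC)g^{-1}$ has measure $\nu(xC)$, so it meets $S$. Thus the conjugacy class of $x$ lies in the compact set $SC^{-1}$.

(b) Write $N$ as an increasing union of compactly generated open subgroups $O_j$. The restriction $\nu|_{O_j}$ is a central measure of full support on $O_j$. By (a), applied to the group $O_j$, we have $O_j=B(O_j)$.

By (Q3) and the structure theorem for compactly generated locally compact abelian groups, $E\cap O_j$ is a compact normal subgroup of $O_j$, and
$$O_j/(E\cap O_j)\cong\mathbb R^{a_j}\times\mathbb Z^{b_j}.$$
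Hence $E$ is a closed subgroup, and it is clearly normal in $G$. Every compact subset of $E$ lies in some $E\cap O_j$.

(c) By the proof of (b), $A=N/E$ is abelian, $A^\circ\cong\mathbb R^a$ is open, and $A/A^\circ$ is countable and torsion-free. The image of $\nu$ on $A/A^\circ$ is invariant and gives every point positive mass. So every $G$-orbit in $A/A^\circ$ is finite.

Consequently $A/A^\circ$ is an increasing union of finitely generated $G$-invariant subgroups. Let $N_k$ be their preimages in $N$. Then $N_k/E\cong\mathbb R^a\times\mathbb Z^{b}$ for some $b=b(k)$. Embed this group in $V_k=\mathbb R^{a+b}$ in the standard way; this defines $\theta_k$.

Topological automorphisms of $\mathbb R^a\times\mathbb Z^b$ extend uniquely to linear automorphisms of $V_k$; this defines $R_k$. Lemma 3.2, applied to the image of $\nu|_{N_k}$, gives an invariant inner product. ∎

**Corollary 3.5.** *Let $\Gamma$ be a lattice in $G$. Suppose that $G$ is compactly generated, or $G$ is a Lie group, or $\Gamma$ is cocompact. Then every element with finite conjugacy class in $\Gamma$ lies in $B(G)$, and every element of $\Delta$ lies in a compact normal subgroup of $G$.*

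*Proof.* Suppose the centralizer $\Lambda$ of $\gamma$ in $\Gamma$ has finite index. The image of $m_\Lambda$ under $\Lambda y\mapsto y^{-1}\gamma y$ is a central measure. Its support $X$ is the closure of the conjugacy class of $\gamma$ in $G$. The set $X$ is compact, by Theorem 3.1(a) or by cocompactness.

If $\gamma\in\Delta$, then $X\subseteq E$. By Theorem 3.1(b), the closed normal subgroup generated by $X$ is compact. ∎

## 4. A vanishing theorem

**Theorem 4.1.** *Let $\pi$ be an irreducible subrepresentation of the regular representation of $G$. If a central measure $\mu$ gives measure zero to the elliptic elements, then*
$$\pi(\mu):=\int_G\pi(x)\,d\mu(x)=0.$$

*Proof.* Assume $\mu\neq0$ and apply Theorem 3.1. The central measures $\mu_k=\mu|_{N_k}$ converge to $\mu$ in total variation, so it suffices to show $\pi(\mu_k)=0$. Fix $k$, and write $V,\theta,R$ for $V_k,\theta_k,R_k$. Put $\ell=\dim V$. If $\ell=0$, then $N_k=E$ and $\mu_k=0$. So assume $\ell\ge1$.

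The regular representation of $G$ restricts to a multiple of the regular representation of $N_k$. Thus $\pi|_{N_k}$ extends to a normal representation of $\mathcal N=\mathrm{VN}(N_k)$. Conjugation induces an action $\kappa$ of $G$ on $\mathcal N$, with
$$\pi(\kappa_g(a))=\pi(g)\pi(a)\pi(g)^*.$$
The kernel of $\pi$ on $\mathcal N$ is $(1-p)\mathcal N$ for a $\kappa$-invariant central projection $p$. By Schur's lemma, for every $\kappa$-invariant $a\in\mathcal N$ there is a scalar $c$ with
$$\pi(a)=cI\qquad\text{and}\qquad ap=cp.\tag{1}$$

Multiplication by characters on $L^2(N_k)$ implements a $\sigma$-weakly continuous action $\beta$ of $V$ on $\mathcal N$:
$$\beta_v(\lambda(x))=e^{i\langle v,\theta(x)\rangle}\lambda(x).$$
It satisfies $\kappa_g\beta_v=\beta_{R(g)v}\kappa_g$.

**Claim.** *The projection $p$ is $\beta$-invariant.*

Let $V(r)$ be the ball of radius $r$ about $0$, and put
$$a_r=\frac1{|V(r)|}\int_{V(r)}\beta_v(p)\,dv.$$
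All operators in the proof of the claim lie in the commutative algebra $\mathcal Z(\mathcal N)$, and $0\le a_r\le1$. Since $R$ is orthogonal, $a_r$ is $\kappa$-invariant. By (1), $\pi(a_r)=c_rI$ and $a_rp=c_rp$ for some scalar $c_r$. As $r\to0$ we have $a_r\to p$ $\sigma$-weakly, so $c_r\to1$.

For $v\in V(r)$ we have $V(r)\subseteq v+V(2r)$. Integrating the positive operators $\beta_w(1-p)$ over these two balls gives
$$1-a_r\le2^\ell\beta_v(1-a_{2r}).$$
Multiply by $\beta_v(p)$ to obtain
$$(1-a_r)\beta_v(p)\le2^\ell\beta_v\big((1-a_{2r})p\big)\le\delta_r1,
\qquad\delta_r:=2^\ell(1-c_{2r}).$$
Averaging over $v\in V(r)$ gives $a_r(1-a_r)\le\delta_r1$. Since $\min(s,1-s)\le2s(1-s)$ on $[0,1]$, the projection $q_r=1_{(1/2,1]}(a_r)$ satisfies
$$\|q_r-a_r\|\le2\delta_r\longrightarrow0\qquad(r\to0).\tag{2}$$

Fix $r$ with $\delta_r<1/8$. As $v\to0$,
$$\|\beta_v(a_r)-a_r\|\le\frac{|V(r)\,\triangle\,(v+V(r))|}{|V(r)|}\longrightarrow0.$$
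By (2), $\|\beta_v(q_r)-q_r\|<1$ for all $v$ near $0$. Commuting projections at distance less than $1$ are equal. So $q_r$ is fixed by a neighborhood of $0$, and hence by all of $V$. Finally, (2) shows that $q_r\to p$ $\sigma$-weakly as $r\to0$. This proves the claim.

Apply (1) to $b=\lambda(\mu_k)$, obtaining $\pi(\mu_k)=cI$ and $bp=cp$. By the claim, $\beta_v(b)p=cp$ for every $v$. Hence, for a unit vector $\eta$,
$$c=\int e^{i\langle v,\theta(x)\rangle}\langle\pi(x)\eta,\eta\rangle\,d\mu_k(x)\qquad(v\in V).$$
Integrating in $v$ against centered Gaussian probability measures gives
$$c=\int e^{-s\|\theta(x)\|^2}\langle\pi(x)\eta,\eta\rangle\,d\mu_k(x)\qquad(s>0).$$
Let $s\to\infty$. Since $\mu_k(\ker\theta)=\mu_k(E)=0$, dominated convergence gives $c=0$. ∎

## 5. Proofs of the main results

We return to the setting of the introduction. Let $\psi(a)=\tau(Da)$. This is a finite normal trace on $M$, and $\psi(\lambda_\sigma(\gamma))=\overline{\phi(\gamma)}$. We need the Bekka–Enstad formula in the following form.

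**Lemma 5.1.** *Suppose $a\in M$ commutes with $\lambda_\sigma(\Lambda)$ for a finite-index subgroup $\Lambda\le\Gamma$. Then for every unit vector $\eta$,*
$$\psi(a)=t\int_{\Lambda\backslash G}\langle\pi(a)\pi(y)\eta,\pi(y)\eta\rangle\,dm_\Lambda(y).$$

*Proof.* Let $\Sigma$ be a Borel fundamental domain for $\Gamma\backslash G$. By the orthogonality relations,
$$(J\xi)(\gamma,y)=d_\pi^{1/2}\langle\xi,\pi(\gamma)\pi(y)\eta\rangle$$
defines an isometry $J:\mathcal H\to\ell^2(\Gamma)\otimes L^2(\Sigma)$. It intertwines $\pi|_\Gamma$ with $\lambda_\sigma\otimes1$. Put $J_e\xi=(J\xi)(e,\cdot)$. For a central projection $z$, the definition of von Neumann dimension gives
$$\psi(z)=\operatorname{tr}(J_e\pi(z)J_e^*)=d_\pi\int_\Sigma\langle\pi(z)\pi(y)\eta,\pi(y)\eta\rangle\,dy.$$
By linearity and norm continuity, this holds for every $z\in\mathcal Z(M)$.

Write $\Gamma=\bigsqcup_{j=1}^k\Lambda\gamma_j$, and take
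$$z=\frac1k\sum_j\lambda_\sigma(\gamma_j)^*a\,\lambda_\sigma(\gamma_j).$$
This element is central, and $\psi(z)=\psi(a)$. The formula follows because $\bigcup_j\gamma_j\Sigma$ is a fundamental domain for $\Lambda\backslash G$, of measure $k\operatorname{vol}(G/\Gamma)$. ∎

### Proof of Theorem A

Suppose $\psi(\lambda_\sigma(\gamma))\ne0$. By traciality, $|\psi(\lambda_\sigma(\cdot))|$ is constant on conjugacy classes of $\Gamma$. By normality, it vanishes at infinity. So the centralizer $\Lambda$ of $\gamma$ in $\Gamma$ has finite index.

Traciality also forces $\gamma$ to be $\sigma$-regular in $\Gamma$. Otherwise $\lambda_\sigma(\gamma)$ would be unitarily conjugate in $M$ to $\zeta\lambda_\sigma(\gamma)$ for some $\zeta\ne1$.

Write $\widetilde y=(1,y)\in\widetilde G$. By $\sigma$-regularity, $\widetilde\gamma$ commutes with the preimage of $\Lambda$. So the map $\Lambda y\mapsto\widetilde y^{-1}\widetilde\gamma\,\widetilde y$ is well defined. The image $\mu_\gamma$ of $m_\Lambda$ is a central probability measure on $\widetilde G$, concentrated on the conjugacy class of $\widetilde\gamma$. Lemma 5.1 holds for every unit vector, so
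$$\psi(\lambda_\sigma(\gamma))\,I=t\,\widetilde\pi(\mu_\gamma).\tag{3}$$

Suppose $\gamma$ has infinite order. Then $\langle\gamma\rangle$ is an infinite closed discrete subgroup of $G$, so no conjugate of $\widetilde\gamma$ is elliptic. Theorem 4.1, applied to $\widetilde G$, gives $\widetilde\pi(\mu_\gamma)=0$. This contradicts (3). Hence $\gamma$ has finite order, and $\gamma\in\Delta$ by (Q4).

Suppose $\gamma$ is not $\sigma$-regular in $G$. Then $\widetilde\gamma$ is conjugate in $\widetilde G$ to $\zeta\widetilde\gamma$ for some $\zeta\in\mathbb T\setminus\{1\}$. The translate of $\mu_\gamma$ by $\zeta$ is therefore an invariant probability measure on the same conjugacy class. This class is equivariantly Borel isomorphic to a homogeneous space of $\widetilde G$, so it carries at most one invariant probability measure. Hence $\widetilde\pi(\mu_\gamma)=\zeta\widetilde\pi(\mu_\gamma)$, again contradicting (3). ∎

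### Proof of Corollary B

In cases 1 and 2, Theorem A gives $\phi=t\delta_e$, so $D=t1$. Case 3 reduces to case 1 by Corollary 3.5. The existence statements follow from (∗).

For the converse, let $F\trianglelefteq\Gamma$ have finite order $m>1$. Put
$$X=\Gamma/F,\qquad G=U(m)^X\rtimes\Gamma,$$
and give $U(m)^X$ Haar measure $1$. Then $\Gamma$ is a lattice of covolume $1$.

Let $G$ act on $\ell^2(X,\mathbb C^m)$, with $U(m)^X$ acting coordinatewise and $\Gamma$ by translation. The coordinate summands are pairwise inequivalent irreducible $U(m)^X$-modules, permuted transitively by $\Gamma$. So this representation $\pi$ is irreducible.

For a unit vector $\eta$ supported at one point, the Schur relations for $U(m)$ give
$$\int_G|\langle\pi(g)\eta,\eta\rangle|^2\,dg=|F|/m=1.$$
Thus $d_\pi=t=1$. Since $F$ acts trivially, no orbit is a Riesz sequence. If an orbit were a frame, then $D\le1$ and $\tau(D)=1$ would give $D=1$. By (∗), some orbit would then be a Riesz sequence, a contradiction. ∎

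### Proof of Theorem C

On $M_F$, the trace $\tau$ is the normalized trace of the regular $\sigma$-representation of $F$. Hence $\tau(z_\alpha)=(\dim\alpha)^2/|F|$. Lemma 5.1 now gives
$$D(F,\alpha)=\psi(z_\alpha)/\tau(z_\alpha),\tag{4}$$
which is independent of $\eta$.

For a subgroup $S\le\Gamma$, let $\mathbb E_S$ be the $\tau$-preserving conditional expectation onto $\lambda_\sigma(S)''$. It kills $\lambda_\sigma(\gamma)$ for $\gamma\notin S$, and it extends to a positive contraction of $L^1(M,\tau)$.

Put $D_F=\sum_\alpha D(F,\alpha)z_\alpha$. By (4), the traces $\psi$ and $\tau(D_F\,\cdot)$ on the finite-dimensional algebra $M_F$ agree on its minimal central projections. They are therefore equal, which means that $\mathbb E_F(D)=D_F$.

By Theorem A and normality, $\psi=\psi\circ\mathbb E_\Delta$. Thus $D=\mathbb E_\Delta(D)$. Since $\bigcup_kM_{F_k}$ is $L^1$-dense in $L^1(\lambda_\sigma(\Delta)'',\tau)$, it follows that
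$$D_{F_k}=\mathbb E_{F_k}(D)\longrightarrow D\quad\text{in }L^1.$$
Conditional expectations preserve order, and the positive cone of $L^1$ is closed. So, for a real number $c$, we have $D\le c$ if and only if $D_F\le c$ for all $F$. The same holds for $\ge$ and $=$. Now apply (∗). If $\Delta$ is finite, then $D=D_\Delta$. ∎

### Proof of Theorem D

Almost connected groups are compactly generated, so Corollary 3.5 gives $\Delta\subseteq K$. Conversely, $\Gamma\cap K$ is a finite normal subgroup of $\Gamma$. Hence $\Delta=\Gamma\cap K$.

Let $\widetilde K$ be the compact preimage of $K$ in $\widetilde G$. By irreducibility, $\widetilde G$ permutes the isotypic components of $\widetilde\pi|_{\widetilde K}$ transitively. Their stabilizers are open, because irreducible characters are orthonormal and vary continuously under conjugation. Open subgroups of an almost connected group have finite index. So there are finitely many components, and only one if $G$ is connected.

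Let $\widetilde\rho$ be the representation of $\widetilde K$ corresponding to $\rho$. Its character is invariant under conjugation by $\widetilde G$. We claim that
$$\psi(\lambda_\sigma(\gamma))=t\,\frac{\operatorname{tr}\rho(\gamma)}{\dim\rho}\qquad(\gamma\in\Delta).\tag{5}$$

If $\gamma$ is not $\sigma$-regular in $\Gamma$, both sides vanish by conjugation invariance. Otherwise $\mu_\gamma$ is defined, is supported in $\widetilde K$, and satisfies (3). Restrict (3) to a copy of $\widetilde\rho$ inside $\widetilde\pi|_{\widetilde K}$ and take traces. This gives (5).

By linearity,
$$\psi(z_\alpha)=t\,\frac{\operatorname{mult}(\alpha,\rho|_\Delta)\dim\alpha}{\dim\rho}.$$
The theorem follows from (4). ∎

## 6. Corollary 3.5 fails without its hypotheses

Theorem A holds for all lattices, although the relevant conjugacy classes in $G$ can be unbounded.

**Proposition 6.1.** *There is a group $G$ with $B(G)=\{e\}$ containing a lattice with a central element of order $2$. In particular, $G$ has trivial center and no nontrivial compact normal subgroup.*

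*Proof.* We start from a lattice constructed in [BCGM]. Choose odd primes $q_k$ with $\sum1/q_k<\infty$. The group
$$H=\Big(\bigoplus_k\mathbb F_{q_k}\Big)\rtimes\prod_k\mathbb F_{q_k}^\times$$
acts faithfully on $\Omega=\prod_k\mathbb F_{q_k}$ by coordinatewise affine maps. Let $\Lambda_k$ be the stabilizer of $1$ in the affine group of $\mathbb F_{q_k}$, and put $\Lambda=\bigoplus_k\Lambda_k$.

The group $\Lambda$ meets the compact open subgroup $U=\prod_k\mathbb F_{q_k}^\times$ trivially, so it is discrete. Give $U$ measure $1$, and exhaust $H$ by the compact open subgroups $(\bigoplus_{k\le j}\mathbb F_{q_k})\rtimes U$. This shows that $\Lambda$ has covolume $\prod_kq_k/(q_k-1)<\infty$.

Let $C_k$ be the space of $\mathbb F_2$-valued functions of the first $k$ coordinates on $\Omega$, with $C_0$ the constants. Define two subspaces of $C_k$:

* $A_k$ consists of the functions supported on $\{\omega_k=0\}$.
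* $L_k$ consists of the functions that vanish on $\{\omega_k=1\}$ and whose sum over $\omega_k$ is identically zero.

Then $C_k=C_{k-1}\oplus A_k\oplus L_k$. Hence $C=\bigcup_kC_k$ is dense in the locally compact abelian group
$$Y=C_0\oplus\prod_kA_k\oplus L,\qquad L=\bigoplus_kL_k,$$
in which $\prod_kA_k$ is compact and open.

Each $h\in H$ preserves $A_k$ for all large $k$. The subgroup $U$ preserves every $A_k$, and every element of $C$ has open stabilizer. So the action of $H$ on $C$ extends to a continuous action on $Y$.

Put $G=\widehat Y\rtimes H$. Since $H$ is a union of compact subgroups, it preserves Haar measure on $\widehat Y$. The group $L$ is a $\Lambda$-invariant cocompact lattice in $Y$, so its annihilator $L^\perp$ is one in $\widehat Y$. Thus $\Gamma=L^\perp\rtimes\Lambda$ is a lattice in $G$.

The projection $Y\to C_0=\mathbb F_2$ defines a character $v\in L^\perp$ of order $2$. On $C$ it is $f\mapsto(-1)^{f(1,1,\dots)}$, so it is fixed by $\Lambda$. Therefore $v$ is central in $\Gamma$.

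Suppose $u\in\widehat Y$ has a relatively compact $H$-orbit. By equicontinuity, the whole orbit annihilates $A_k$ for all large $k$. The $H$-translates of $A_k$ span $C_k$, so $u$ annihilates $C$ and is trivial. Hence $B(G)\cap\widehat Y=\{e\}$.

The normal subgroups $B(G)$ and $\widehat Y$ therefore commute. Since $H$ acts faithfully on $\widehat Y$, this forces $B(G)\subseteq\widehat Y$, and so $B(G)=\{e\}$. ∎
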